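# Quantizing symmetric orbits by adding boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donin and Mudrov quantize the orbit of a rank $k$ projector by imposing $L^2=L$ and $\mathrm{Tr}_qL=\hat k$ on the reflection equation algebra. We give a direct proof of their theorem. One partial trace identity shows that the quotient is the increasing union of the spans of the entries of certain explicit matrices. A highest weight argument shows that the entries of each matrix are linearly independent. The proof treats generic $q$, $q=1$, and every nonzero complex $q$ that is not a root of unity at the same time.

## 1. The theorem and previous work

Let $R$ be $\mathbb C[q^{\pm1}]$ with all the polynomials $1+q+\dots+q^m$ inverted. It is a principal ideal domain. A *fibre* means base change to $\mathbb C(q)$, or specialization of $q$ to $1$ or to a nonzero complex number that is not a root of unity. Put
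$$\omega=q-q^{-1},\qquad t=q^{-2},\qquad \hat m=\frac{1-t^m}{1-t}\quad(m\in\mathbb Z).$$
Then $\hat m$ is a unit of $R$ for every $m\ne0$.

Let $V=R^n$ have basis $v_1,\dots,v_n$. The Hecke matrix on $V\otimes V$ is
$$S=q\sum_aE_{aa}\otimes E_{aa}+\sum_{a\ne b}E_{ab}\otimes E_{ba}+\omega\sum_{a<b}E_{aa}\otimes E_{bb}.$$
It satisfies the braid relation and $S^{-1}=S-\omega$. Let $D$ be the diagonal matrix with entries $D_a=t^{a-1}$, and put $\mathrm{Tr}_qY=\mathrm{Tr}(DY)$.

Fix $1\le k\le n$. Let $B$ be the $R$-algebra generated by the entries of $L=(\ell_{ij})$, subject to
$$SL_1SL_1=L_1SL_1S,\qquad L^2=L,\qquad \mathrm{Tr}_qL=\hat k,\tag{1}$$
where $L_1=1\otimes L$. The first relation is the *reflection equation*.

Let $P=E_{11}+\dots+E_{kk}$, and let $O_k$ be its conjugacy class. Let $\mathcal F$ be the quantum coordinate algebra of $SL_n$ over $R$, with generating matrix $T$.

**Theorem.**

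1. The rule $L\mapsto T^{-1}LT$ makes $B$ an $\mathcal F$-comodule algebra.
2. The rule $L\mapsto T^{-1}PT$ defines a homomorphism of comodule algebras $\varphi:B\to\mathcal F$. It is injective over $R$ and in every fibre.
3. $B$ is a free $R$-module, and $B/(q-1)B=\mathbb C[O_k]$ with the conjugation action.

Thus (1) defines a flat $U_q(sl_n)$-covariant quantization of $O_k$, isomorphic to the subalgebra of $\mathcal F$ generated by the entries of $T^{-1}PT$. This is the main theorem of Donin and Mudrov [DM1, Theorem 11.5]. Their accompanying statement about other numerical solutions is treated in Section 4.

### Previous work

The proof in [DM1] checks that $T^{-1}PT$ satisfies (1), and obtains flatness of the image of $\varphi$ from flatness of $\mathcal F$. It does not show that (1) is a complete set of relations, which is the main difficulty.

The sequels [DM2, DM3] work over $\mathbb C[[h]]$, and [DM3] covers all semisimple orbits. Their deformation argument rests on the fact that a map from a separated module to a torsion-free module is injective if it is injective modulo $h$ (compare [DM3, Lemma 3.2]). This step is short once one has a flat target and the classical ideal of the orbit, but it only describes the completion of $B$. For example, $R[x]/(x-(q-1)x^2)$ has completion $\mathbb C[[q-1]]$, although it has dimension two over $\mathbb C(q)$. Mudrov [Mu] treats uncompleted algebras over $\mathbb C[[h]]$, using generalized Verma modules and the structure of the centre.

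Kolb [K] and Heckenberger–Kolb [HK1] describe quantum Grassmannians and flag manifolds by products of Plücker coordinates, and obtain them as direct limits of modules $V_\lambda^*\otimes V_\lambda$. A description of the Grassmannian by $n\times n$ generators also appears in [K]; see [HK2, §2].

### What is new

The contribution is the proof. Lemma 2 below extracts the direct limit straight from the relations (1), and flatness, injectivity and the classical limit then follow together.

The proof uses no flatness or PBW theorem for the reflection equation algebra or for $\mathcal F$. It needs no centre, Cayley–Hamilton identity, Verma module, twist or Plücker relation. It does not deform from $q=1$, and the classical ideal of $O_k$ is a consequence rather than an input.

Several ingredients are borrowed. The matrices $L_i$ and their trace calculus come from [IOP, GPS], covariance from [KuS], and the map $\varphi$ from [DM1]. The coefficient in Lemma 2 is the ratio of Markov trace weights familiar from [W].

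## 2. Standard facts

**Tensor factors are numbered from right to left.** An operator on $V^{\otimes d}$ acts on the rightmost $d$ factors of any higher tensor power. Let $S_i$ denote $S$ acting in factors $i+1$ and $i$. These operators represent the Hecke algebra $H_d$ over $R$, whose generators we also call $S_i$. The *content* of the box in row $i$ and column $j$ of a Young diagram is $j-i$.

**(A) Young idempotents** ([Ra], [W], [GPS, §2.2]). One has $H_{d+1}=H_d+H_dS_dH_d$. The algebra $H_d$ is a product of matrix algebras indexed by the partitions $\lambda$ of $d$. Its diagonal matrix units $e_\Lambda$ are indexed by standard tableaux, and $e_\Lambda=\sum e_{\Lambda'}$, where $\Lambda'$ runs over the tableaux obtained by adding one box to $\Lambda$. This holds over $R$, because the only denominators in the seminormal formulas are powers of $q$ and the units $\hat m$.

**(B) Schur–Weyl duality** ([J], [KS]). Let $\Lambda$ have shape $\lambda$. Then $V_\lambda=e_\Lambda V^{\otimes d}$ is zero if $\lambda$ has more than $n$ rows. Otherwise it is, in every fibre, the simple $U_q$-module of highest weight $\lambda$, and its character is the Schur polynomial $s_\lambda$. Here $U_q=U_q(sl_n)$, which at $q=1$ means $U(sl_n)$ with $K_i=1$. As a direct summand of $V^{\otimes d}$, the module $V_\lambda$ is free over $R$.

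**(C) The hook-content formula** ([Ma, I.3, Example 1]). With $c(x)$ the content and $h(x)$ the hook length,
$$s_\lambda(1,t,\dots,t^{m-1})=t^{\sum(i-1)\lambda_i}\prod_{x\in\lambda}\frac{\widehat{m+c(x)}}{\widehat{h(x)}}.$$

**(D) The Hopf algebra $\mathcal F$** ([FRT], [KS]). The matrix $S$ commutes with $(T\otimes1)(1\otimes T)$. The antipode satisfies $\gamma(T)=T^{-1}$ and $\gamma^2(T)=D^{-1}TD$. In every fibre there is a Hopf pairing with $U_q$, under which $T$ gives the vector representation. We use
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$

## 3. Proof of the theorem

### Step 1. Arranging the monomials in matrices

For a solution $L$ of the reflection equation, let $L_1$ be $L$ in the rightmost factor, and put
$$L_{i+1}=S_iL_iS_i^{-1},\qquad X_d=X_d(L)=L_1L_2\cdots L_d,\qquad X_0=1.$$

**Lemma 1.** *The matrix $X_d$ commutes with $H_d$. The $R$-span of its entries contains every product of $d$ entries of $L$.*

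*Proof.* Clearly $S_i$ commutes with $L_j$ for $j<i$. It also does so for $j>i+1$, because
$$S_i(S_{j-1}\cdots S_1)=(S_{j-1}\cdots S_1)S_{i+1}.$$
The reflection equation says that $S_1$ commutes with $L_1L_2$. Conjugation by $S_iS_{i+1}$ sends $(S_i,L_i,L_{i+1})$ to $(S_{i+1},L_{i+1},L_{i+2})$. Hence every $S_i$ commutes with $L_iL_{i+1}$, which proves the first claim.

For the second, put $C=S_d\cdots S_1$. The formula for $S$ gives
$$C(x\otimes v_j)=\sum_{i\le j}v_i\otimes C_{ij}x\qquad(x\in V^{\otimes d}),$$
where each $C_{jj}$ is diagonal with powers of $q$ as diagonal entries. Therefore the $(i,l)$ block of $X_{d+1}C=X_dCL_1$ is
$$\sum_{j\ge i}X_dC_{ij}\,\ell_{jl}.$$
Since $C_{ii}$ is invertible, descending induction on $i$ shows that the entries of $X_d\,\ell_{il}$ lie in the span of the entries of $X_{d+1}$. Induction on $d$ finishes the proof. ∎

Let $B_\lambda\subset B$ be the $R$-span of the entries of $X_de_\Lambda$, where $\Lambda$ has shape $\lambda$. It depends only on $\lambda$. Indeed, any other Young idempotent of that shape is $ae_\Lambda b$ with $a,b\in H_d$, and $X_dae_\Lambda b=aX_de_\Lambda b$.

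Since $X_de_\Lambda=e_\Lambda X_de_\Lambda$, the module $B_\lambda$ is spanned by the entries of the restriction
$$X_\lambda=X_d|_{V_\lambda}\in\mathrm{End}(V_\lambda)\otimes B.$$
Lemma 1 and $1=\mathrm{Tr}_qL/\hat k$ give
$$B=\sum_{\lambda\ne\varnothing}B_\lambda.\tag{2}$$

### Step 2. Adding a box

Let $\mathrm{tr}$ denote $\mathrm{Tr}_q$ applied to the leftmost tensor factor. We need the usual identities
$$\mathrm{tr}(S)=q\cdot1,\qquad \mathrm{tr}\big(S(1\otimes Y)S^{-1}\big)=\mathrm{Tr}_q(Y)\cdot1.\tag{3}$$
Both follow by telescoping, using $\omega D_a=q(D_a-D_{a+1})$. The first left side is diagonal, with entries $qD_j+\omega\sum_{a<j}D_a=q$. For $Y=E_{ij}$, the second left side is $D_i\cdot1$ if $i=j$, and zero if $i<j$. If $i>j$, it is
$$\omega\Big(q^{-1}D_j-\omega\sum_{j<a<i}D_a-qD_i\Big)E_{ij}=0.$$

**Lemma 2.** *Let $e=e_\Lambda\in H_d$ and $f=e_{\Lambda'}\in H_{d+1}$, where $d\ge1$ and $\Lambda'$ is obtained from $\Lambda$ by adding a box of content $c$. Then, for some unit $u\in R$,*
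$$\mathrm{tr}(X_{d+1}f)=u\,\widehat{k+c}\;X_de.$$
*In particular, if $\lambda,\mu$ are the shapes of $\Lambda,\Lambda'$ and $c\ne-k$, then $B_\lambda\subset B_\mu$.*

*Proof.* Repeated use of (3) gives $\mathrm{tr}(L_{d+1})=\hat k$. Also $L_d^2=L_d$, so $X_dL_d=X_d$. Hence
$$\mathrm{tr}(X_{d+1})=\hat kX_d,\qquad \mathrm{tr}(X_{d+1}S_d)=\mathrm{tr}(X_dS_dL_d)=qX_d.\tag{4}$$

By (A) we can write
$$f=efe=a+\sum_i b_iS_db_i',\qquad a\in eH_de,\quad b_i\in eH_d,\quad b_i'\in H_de.$$
Since $eH_de=Re$, there are $\alpha,\beta\in R$ with $a=\alpha e$ and $q\sum b_ib_i'=\beta e$. Lemma 1 and (4) now give
$$\mathrm{tr}(X_{d+1}f)=(\alpha\hat k+\beta)X_de.\tag{5}$$

The scalars $\alpha,\beta$ were defined inside the Hecke algebra, so they do not depend on $n$ or $k$. To find them, apply (5) to the identity matrix of size $m>d$, which satisfies (1) with $n=k=m$. Taking quantum traces over the remaining factors and using (B) and (C), we obtain
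$$\alpha\hat m+\beta=\frac{s_\mu(1,t,\dots,t^{m-1})}{s_\lambda(1,t,\dots,t^{m-1})}=u\,\widehat{m+c}=u\,(t^c\hat m+\hat c),$$
with a unit $u$ independent of $m$. Thus $\alpha=ut^c$ and $\beta=u\hat c$, so $\alpha\hat k+\beta=u\,\widehat{k+c}$. ∎

Apply the lemma to each summand in (2).

- If $\lambda$ has more than $k$ rows, extend its first column until it has more than $n$ rows. Every added box has content less than $-k$. So $B_\lambda=0$, by (B).
- If $\lambda$ has at most $k$ rows, complete it to the rectangle $(N^k)$ with $k$ rows, for any $N\ge\lambda_1$. Every added box has content greater than $-k$. So $B_\lambda\subset B_{(N^k)}$.

Writing $B_N=B_{(N^k)}$, we conclude that
$$B_1\subset B_2\subset\cdots,\qquad B=\bigcup_NB_N.\tag{6}$$

### Step 3. The orbit map

Let $L'=T^{-1}LT$, where the entries of $T$ commute with those of $L$. Put $\mathbf T=T\otimes\dots\otimes T$, with entries multiplied from left to right. By (D), $\mathbf T$ commutes with $H_d$. Moreover $L_1'=\mathbf T^{-1}L_1\mathbf T$, because the copies of $T$ in the other factors cancel. So $L'$ satisfies the reflection equation, and
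$$X_d(L')=\mathbf T^{-1}X_d(L)\,\mathbf T.\tag{7}$$

Clearly $L'^2=L'$. Applying $\gamma$ to $\sum_i\gamma(T_{bi})T_{ia}=\delta_{ab}$ gives
$$\sum_iD_i\,\gamma(T_{ia})T_{bi}=D_a\delta_{ab},$$
so $\mathrm{Tr}_qL'=\mathrm{Tr}_qL$. The coaction axioms are immediate on generators. This proves part 1.

The formula for $S$ gives
$$(1\otimes P)S(1\otimes P)=(P\otimes P)S=S(P\otimes P).\tag{8}$$
The left side therefore commutes with $S$, so $P$ satisfies (1). Composing the coaction with the character $L\mapsto P$ defines $\varphi$.

Furthermore, $X_d(P)=P^{\otimes d}$. Indeed, suppose this holds up to $d$. At $L=P$ we then have $X_d=X_dX_{d-1}$, and $X_{d-1}$ commutes with $S_d$. By (8),
$$X_{d+1}=X_dS_dL_dS_d^{-1}=X_dS_dX_dS_d^{-1}=P^{\otimes(d+1)}.$$
Consequently
$$\varphi(X_d)=\mathbf T^{-1}P^{\otimes d}\,\mathbf T.\tag{9}$$

### Step 4. Independence for rectangles

**Lemma 3.** *For $\lambda=(N^k)$, the entries of $\varphi(X_\lambda)$ are linearly independent in every fibre.*

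*Proof.* The restriction $p$ of $P^{\otimes kN}$ to $V_\lambda$ projects onto the weight spaces whose weights are supported in the first $k$ coordinates. Every weight of $V_\lambda$ has coordinates at most $N$ and sum $kN$, so the only such weight is $\lambda$. Thus $p=v\xi$, where $v$ is a highest weight vector and $\xi$ is its dual functional, vanishing on the other weight spaces.

By (9), pairing $\varphi(X_\lambda)$ with $x\in U_q$ gives
$$p\triangleleft x=\gamma(x_{(1)})\,p\,x_{(2)}.$$
A linear relation among the entries would be a linear functional on $\mathrm{End}(V_\lambda)$ vanishing on the submodule $M=p\triangleleft U_q$. So it suffices to prove $M=\mathrm{End}(V_\lambda)$. The action is
$$Y\triangleleft E_i=K_i^{-1}(YE_i-E_iY),\qquad Y\triangleleft F_i=YF_i-F_iK_iYK_i^{-1}.$$

The $E_i$ kill $v$, and $\xi$ generates $V_\lambda^*$ under right multiplication by the $E_i$. So the first formula gives $vV_\lambda^*\subset M$. If $w$ is a weight vector with $wV_\lambda^*\subset M$, the second formula gives $(F_iw)V_\lambda^*\subset M$. Since $v$ generates $V_\lambda$ under the $F_i$, we get $M=\mathrm{End}(V_\lambda)$. ∎

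### Step 5. Conclusion

By Lemma 3 over $\mathbb C(q)$, the entries of $X_{(N^k)}$ form an $R$-basis of $B_N$. By (6) and Lemma 3, $\varphi$ is injective over $R$ and in every fibre. This proves part 2.

The inclusion $B_N\subset B_{N+1}$ stays injective modulo every maximal ideal of $R$, because its composite with $\varphi$ does. Hence the finitely generated module $B_{N+1}/B_N$ is torsion-free, and so free. A basis of $B_N$ therefore extends to a basis of $B_{N+1}$, and $B$ is free by (6).

At $q=1$, the algebra $\mathcal F$ is $\mathbb C[SL_n]$ and $\varphi(L)$ is the function $g\mapsto g^{-1}Pg$. Its entries generate the pullback of $\mathbb C[O_k]$. Since $\varphi$ is injective in this fibre, $B/(q-1)B\cong\mathbb C[O_k]$ equivariantly. This proves part 3. ∎

## 4. Other numerical solutions

Theorem 11.2 of [DM1] says that, for any numerical solution $A$ of the reflection equation, the algebra $\mathcal F_A$ generated by the entries of $T^{-1}AT$ quantizes the orbit of $A$. This concerns only the image of the orbit map and asserts no presentation. For completeness, we show that it needs a hypothesis, and verify it for the matrices used in [DM1]. This section uses the usual lifting argument and claims no novelty.

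Work over the localization $R_1=\mathbb C[q]_{(q-1)}$, over which $\mathcal F$ is free [Do, Lemma 3.1]. Let $A$ have entries in $R_1$, and let $Z$ be the orbit closure of $A|_{q=1}$. Then $\mathcal F_A$ is free, being a submodule of $\mathcal F$. By Step 3 it is covariant, and there are surjections
$$\mathbb C[\mathrm{Mat}_n]\to\mathcal F_A/(q-1)\mathcal F_A\to\mathbb C[Z].$$

The second map need not be injective. Take $A=(q-1)P$ with $k<n$, so that $Z$ is a point. Then
$$R_1+(q-1)\mathcal F_A\subset R_1+(q-1)^2\mathcal F.$$
The element $(q-1)\varphi(\ell_{12})\in\mathcal F_A$ lies outside the right side, because $\varphi(\ell_{12})$ is nonconstant at $q=1$.

The second map is injective whenever generators of the ideal of $Z$ lift to relations satisfied by $L=T^{-1}AT$. This holds for both families in [DM1].

**Symmetric and bisymmetric examples.** Here $g(A)=0$ for a monic polynomial $g$ whose roots are simple at $q=1$. By Step 3, $g(L)=0$ and $\mathrm{Tr}_qL^j=\mathrm{Tr}_qA^j$ for all $j$.

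At $q=1$, the tangent space to the scheme $g(Y)=0$ at a diagonal point consists of the matrices with zero diagonal blocks relative to the eigenspaces. This is the tangent space to the orbit. So the scheme is a reduced disjoint union of finitely many orbits, and the trace equations select $Z$.

**Nilpotent examples.** Here $A$ is a constant skew-diagonal matrix of rank $r$ with $A^2=0$. The ideal of $Z$ is generated by the entries of $Y^2$, by $\mathrm{Tr}\,Y$, and by the minors of size $r+1$ [St, We]. The first two lift to $L^2=0$ and $\mathrm{Tr}_qL=0$.

The minors lift to the entries of $X_{(1^{r+1})}$, so by (7) it suffices to show $X_{(1^{r+1})}(A)=0$. The matrix $A$ is a sum of $r$ root vectors whose roots have disjoint supports. Since $S$ has weight zero, every weight occurring in $X_{r+1}(A)$ is a sum of $r+1$ of these roots. One root must repeat, so some coordinate is at least $2$. But all weights of $\mathrm{End}(V_{(1^{r+1})})$ have coordinates in $\{0,\pm1\}$. Hence $X_{(1^{r+1})}(A)=0$.

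## References

- [DM1] J. Donin, A. Mudrov, *$U_q(sl(n))$-covariant quantization of symmetric coadjoint orbits via reflection equation algebra*, Contemp. Math. 315 (2002), 61–79; arXiv:math/0108112.
- [DM2] J. Donin, A. Mudrov, *Method of quantum characters in equivariant quantization*, Comm. Math. Phys. 234 (2003), 533–555.
- [DM3] J. Donin, A. Mudrov, *Explicit equivariant quantization on coadjoint orbits of $GL(n,\mathbb C)$*, Lett. Math. Phys. 62 (2002), 17–32.
- [Do] M. Domokos, *A quantum homogeneous space of nilpotent matrices*, arXiv:math/0411336.
- [FRT] L. Faddeev, N. Reshetikhin, L. Takhtajan, *Quantization of Lie groups and Lie algebras*, Leningrad Math. J. 1 (1990), 193–225.
- [GPS] D. Gurevich, P. Pyatov, P. Saponov, *Cayley–Hamilton theorem for quantum matrix algebras of $GL(m|n)$ type*, arXiv:math/0412192.
- [HK1] I. Heckenberger, S. Kolb, *The locally finite part of the dual coalgebra of quantized irreducible flag manifolds*, arXiv:math/0301244.
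- [HK2] I. Heckenberger, S. Kolb, *Differential calculus on quantum complex Grassmann manifolds II: Classification*, arXiv:math/0112155.
- [IOP] A. Isaev, O. Ogievetsky, P. Pyatov, *On quantum matrix algebras satisfying the Cayley–Hamilton–Newton identities*, J. Phys. A 32 (1999), L115–L121.
- [J] M. Jimbo, *A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986), 247–252.
- [K] S. Kolb, *Differential calculus on quantum complex Grassmann manifolds I: Construction*, arXiv:math/0112154.
- [KS] A. Klimyk, K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997.
- [KuS] P. Kulish, R. Sasaki, *Covariance properties of reflection equation algebras*, Prog. Theor. Phys. 89 (1993), 741–761.
- [Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- [Mu] A. Mudrov, *Quantum conjugacy classes of simple matrix groups*, arXiv:math/0412538.
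- [Ra] A. Ram, *Seminormal representations of Weyl groups and Iwahori–Hecke algebras*, arXiv:math/9511223.
- [St] E. Strickland, *On the variety of projectors*, J. Algebra 106 (1987), 135–147.
- [W] H. Wenzl, *Hecke algebras of type $A_n$ and subfactors*, Invent. Math. 92 (1988), 349–383.
- [We] J. Weyman, *The equations of conjugacy classes of nilpotent matrices*, Invent. Math. 98 (1989), 229–245.
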